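# Control of 2-Fusion by Three Local Subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach to every non-trivial finite 2-group $S$ three non-trivial subgroups whose normalizers together control fusion, in the sense of Alperin, in every finite simple group with Sylow 2-subgroup $S$. This solves a problem of Goldschmidt from 1973, and the number three is best possible. In an arbitrary finite group, the same three normalizers generate a subgroup which controls fusion, but no bounded number of 2-local subgroups suffices for control in Alperin's sense.

## 1 Introduction

Alperin [Al] showed that conjugation between subsets of a Sylow $p$-subgroup of a finite group $G$ can be carried out step by step in $p$-local subgroups. The local subgroups in his theorem, and in its refinement by Goldschmidt [Go], depend on $G$, and their number is unbounded. In Problem 4.24(d) of the Kourovka Notebook, Goldschmidt considered a Sylow 2-subgroup of a finite simple group. He asked for a "small number" of its subgroups, depending only on its isomorphism class, whose normalizers together control fusion in the sense of Alperin. The problem is listed as open in [Ko].

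One subgroup suffices if certain sections are excluded. This is due to Glauberman [Gl] for odd primes and to Stellmacher [St2] for $p=2$; see also [FS]. For $p=2$ the excluded section is $S_4$, which is involved in most simple groups. Glauberman and Niles [GN] constructed a pair of characteristic subgroups for pushing up a single local subgroup. Under the assumption of characteristic 2 type, control of fusion was studied by Gomi [Gm] in groups and by Aschbacher [As] in fusion systems. Without that assumption, Henke [He] showed that natural $SL_2(q)$-modules arise whenever the centralizer of $\Omega(Z(S))$ and the normalizer of the Thompson subgroup lie in a proper saturated subsystem.

**From now on all groups are finite, and $S$ is a non-trivial 2-group.**

**Definition 1.1.** Let $S\in \mathrm{Syl}_2(G)$. Subgroups $X_1,\dots,X_n$ of $G$ **together control fusion** if every conjugation map in $G$ between subgroups of $S$ is a composite of conjugation maps $c_x:P\to P^x$ with $x\in X_i$ and $P,P^x\le S\cap X_i$ for some $i$.

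**Theorem 1.** *There are non-trivial subgroups $T_1,T_2,T_3$ of $S$ such that $N_G(T_1)$, $N_G(T_2)$, $N_G(T_3)$ together control fusion in every simple group $G$ with Sylow 2-subgroup $S$.*

The subgroups are defined in Section 8 in terms of $S$ alone. They serve for every embedding of $S$ as a Sylow subgroup. For arbitrary groups they have the following weaker property.

**Theorem 2.** *Let $G$ be any group with Sylow 2-subgroup $S$. Then every conjugation map in $G$ between subgroups of $S$ is induced by an element of $\langle N_G(T_1),N_G(T_2),N_G(T_3)\rangle$.*

In Theorem 1, neither the number three nor the restriction on $G$ can be dispensed with.

**Theorem 3.** *Suppose that the normalizers of $n$ non-trivial subgroups of $S\in\mathrm{Syl}_2(G)$ together control fusion.*

(a) *If $G=L_2(17)$, then $n\ge 3$.*

(b) *If $G$ is the regular wreath product of $L_2(17)$ with an elementary abelian group of order $2^k$, then $n\ge 2^k-1$.*

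The proofs of Theorems 1 and 2 have two main parts. In Section 5 we define certain central subgroups of the Thompson subgroup of $S$, called *roots*. In Section 6 we show that any fusion not seen by two characteristic subgroups leads to an $SL_2(q)$-section that centralizes all roots but one. Section 7 rules out, for simple groups, the wreathed configuration behind Theorem 3(b).

Section 6 uses several techniques from [He]: the extremal choice by rank and Thompson subgroup, the application of [BHS], and the passage to the Baumann subgroup. Step (5) of Proposition 6.5 extends a rank computation made there for a single module. Theorem 1 of [He] does not apply directly, since the subsystem generated by several normalizers need not be saturated. The classification of finite simple groups enters through Theorem 4.3 and in Section 7.

We write maps on the right. By $\mathcal A(X)$ we denote the set of elementary abelian 2-subgroups of $X$ of largest rank $m(X)$, and $J(X)=\langle\mathcal A(X)\rangle$. For a 2-group $P$, the Baumann subgroup is $B(P)=C_P(\Omega(Z(J(P))))$. If $P\le S$ and $J(N_S(J(P)))=J(P)$, then $N_S(J(P))=S$, and the same holds for $B$. Dihedral groups have order at least 8.

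## 2 Fusion

For a 2-subgroup $T$ of a group $X$, let $\mathcal F_T(X)$ be the category of conjugation maps in $X$ between subgroups of $T$. A **subsystem** is a subcategory which contains $\mathcal F_T(T)$ and is closed under restrictions and inverses. It need not be saturated. A 2-subgroup $P$ is **centric** if $Z(P)\in\mathrm{Syl}_2(C_X(P))$. Then $C_X(P)$ is the direct product of $Z(P)$ and a group of odd order.

**Theorem 2.1** (Alperin [Al], Goldschmidt [Go]). *Let $T\in\mathrm{Syl}_2(X)$.*

(a) *Every morphism of $\mathcal F_T(X)$ is a composite of restrictions of automorphisms of centric subgroups $P$ with $N_T(P)\in \mathrm{Syl}_2(N_X(P))$.*

(b) *Let $\mathcal N$ be a proper subsystem containing $\mathrm{Aut}_X(T)$. Then there is $P$ with $O_2(X)\le P<T$ such that the elements of $N_X(P)/P$ inducing morphisms of $\mathcal N$ form a strongly embedded subgroup.*

For (b), take $P$ as in (a) of largest order with $\mathrm{Aut}_X(P)\not\le\mathcal N$. Recall that a group with a strongly embedded subgroup $M$ has one class of involutions, and that $M$ contains no normal subgroup of even order.

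**Definition 2.2.** A set $\mathcal M$ of overgroups of $T$ in $X$ is a **conjugation family** if, whenever $P,P^g\le T$, we can write $g=g_1\cdots g_k$ such that each $g_j$ lies in a member of $\mathcal M$ and $P^{g_1\cdots g_j}\le T$.

**Lemma 2.3.** *Let $L\trianglelefteq X$. In (b) and (c) let $T\in \mathrm{Syl}_2(X)$.*

(a) *If $T\cap L\in\mathrm{Syl}_2(L)$, then $\{LT,N_X(T\cap L)\}$ is a conjugation family.*

(b) *If $X=ML$ and $T\le M$, then $\{M,LT\}$ is a conjugation family. The preimages of a conjugation family for $X/L$ form one for $X$.*

(c) *If $X=LT$ and $L=L_1\times L_2$ with $L_i\trianglelefteq X$, then $\{L_1T,L_2T\}$ is a conjugation family.*

*Proof.* Let $P,P^g\le T$. In (a), some $l\in L$ conjugates the Sylow subgroup $P(T\cap L)^{g^{-1}}$ of $PL$ to $P(T\cap L)$. Then $P^l\le T$, and $l^{-1}g$ normalizes $T\cap L$. Part (b) follows from Sylow's theorem in $(L\cap M)T$ and in $LT$. In (c), write $g=l_1l_2t$. Then $P^{l_1}\le (L_1\cap L_2T)T=T$, because $L_1\cap L_2T$ is a normal 2-subgroup of $L_2T$. ∎

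## 3 Minimal parabolics

A group $X$ is **minimal parabolic** if a Sylow 2-subgroup is not normal and lies in only one maximal subgroup. In this section and the next, $Sp_4(2)'$ and $G_2(2)'$ count as groups of Lie type in characteristic 2.

**Lemma 3.1.** *Let $X=LT$, where $T\in\mathrm{Syl}_2(X)$, $O_2(X)=1$, and $L\trianglelefteq X$ is the direct product of the $T$-conjugates of a quasisimple group $K$. Suppose $K/Z(K)$ is alternating or of Lie type in characteristic 2. Then either $X$ is minimal parabolic, or the overgroups $M$ of $T$ with $O_2(M)\ne1$ form a conjugation family.*

*Proof.* Put $X_1=N_X(K)$, and note that $|Z(K)|$ is odd. We treat $A_5$ and $A_6$ as groups of Lie type.

Suppose first that $K$ is of Lie type and $X_1$ is transitive on the nodes of its diagram, or that $K/Z(K)=A_N$ with $N=2^k+1\ge9$. Then there is a unique maximal $N_T(K)$-invariant proper overgroup $K_0$ of $T\cap K$ in $K$. It is the Borel subgroup [GLS, 2.6.7], respectively the point stabilizer. For the latter, use Jordan's theorem that a primitive group of degree $N\geq 9$ containing a double transposition contains $A_N$.

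Let $T\le M\le X$. If $M\cap L$ projects onto $K$, then $K=[K,T\cap K]\le M$ and $M=X$. Otherwise $M\le\langle K_0,T\rangle<X$. So $X$ is minimal parabolic.

In the remaining cases, call Sylow 2-subgroups $U,U'$ of $K$ *adjacent* if they have a common non-trivial normal subgroup which is $N_{X_1}(U)$-invariant. We show:

(1) *If $P$ is a 2-subgroup of $X_1$, any two $P$-invariant Sylow 2-subgroups of $K$ are joined by a chain of adjacent $P$-invariant ones.*

If $K$ is of Lie type, view them as chambers $c\neq c'$ of the building. Let $I$ be the $P$-orbit of the type of the first step in a minimal gallery from $c$ to $c'$. The projection of $c'$ to the $I$-residue of $c$ is fixed by $P$ and is closer to $c'$ than $c$ is. It is adjacent to $c$, since the $X_1$-orbit containing $I$ defines a proper parabolic subgroup. So (1) follows by induction.

If $K/Z(K)=A_N$, we may work with the Sylow 2-subgroups of $S_N$ instead. Let $P\le S_N$ be a counterexample of largest order, with normalizer $N(P)$ in $S_N$. The stabilizer in $N(P)/P$ of a connected component is then strongly embedded, so $P=O_2(N(P))$.

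By [AF], $P$ is a direct product of transitive groups, each an iterated wreath product of regular elementary abelian groups of orders $2^{c_1},\dots,2^{c_t}$, where $t\ge0$. Moreover $N(P)/P$ is the direct product of the groups $(GL_{c_1}(2)\times\dots\times GL_{c_t}(2))\wr S_u$, where $u$ is the multiplicity of the factor. Hence $N(P)/P\cong S_3$. We find a subgroup $M\ge N(P)$ of odd index as follows.

- If $P$ has three fixed points, let $P_1$ be its factor of largest degree $d$. Then $N$ is odd, $N-3<2d$ and $N\ne 2d+1$, so $N<2d$. Take $M=P_1\times S_{N-d}$.
- If some factor has $c_1=2$, take $M=(S_4\wr S_k)\times S_{N-4k}$ with $k=\lfloor N/4\rfloor$.
- Otherwise take $M=S_2\wr S_{\lfloor N/2\rfloor}$.

In each case $O_2(M)\cap A_N\ne1$. So $N(P)$ stabilizes a component, a contradiction. This proves (1).

Now let $P,P^g\le T$. Apply (1) to one $P$-orbit of components of $L$ at a time. At each step, take the normal closure of the common normal subgroup under the current Sylow subgroup of $X$. This joins $T$ to $T^{g^{-1}}$ by a chain of Sylow 2-subgroups containing $P$ in which consecutive members have a common non-trivial normal subgroup. Consecutive members are conjugate in the normalizer of that subgroup, and this gives the required factorization of $g$. ∎

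## 4 FF-modules

Throughout, $q$ is a power of 2. Modules are over $GF(2)$ and are written multiplicatively.

**Definition 4.1.** Let $Y$ be a faithful $X$-module. An elementary abelian 2-subgroup $A\ne1$ of $X$ is an **offender** if $|Y:C_Y(A)|\le|A|$. It is a **best offender** if $|A_0||C_Y(A_0)|\le|A||C_Y(A)|$ for all $A_0\le A$.

A member of $\mathcal A(X)$ induces a best offender on each elementary abelian normal 2-subgroup that it does not centralize. A best offender does the same on each submodule. The next lemma collects standard facts; the equality $[V,A]=C_V(A)$ uses Gaschütz's theorem.

**Lemma 4.2.** *Let $H\cong SL_2(q)$ and $V=[V,H]$, with $V/C_V(H)$ a natural module. Let $A\le H$ be an offender.*

(a) *$A\in\mathrm{Syl}_2(H)$, and $[V,A]=C_V(A)$ has index $q$ in $V$. If $q=2$ then $|V|=4$.*

(b) *If $1\ne a\in A$ and $v\in V\setminus C_V(A)$, then $[v,a]\notin C_V(H)$.*

(c) *The normalizer of $H$ in $GL(V)$ acts faithfully on $V/C_V(H)$ as a subgroup of $\Gamma L_2(q)$.*

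(d) *A 2-element of $\Gamma L_2(q)$ outside $SL_2(q)$ centralizes no 1-space. An elementary abelian subgroup containing such an element has order at most $q$ and is not an offender.*

**Theorem 4.3** (Meierfrankenfeld, Stellmacher [MS, Theorems 1 and 2]). *Let $Y$ be a faithful $X$-module with $O_2(X)=1$, and let $X^*\ne1$ be the subgroup generated by the best offenders. Then $O^2(X^*)$ is the direct product of a non-empty $X$-invariant set of subgroups $K=[K,X^*]$, the **J-components**. Distinct J-components $K,K'$ satisfy $[Y,K,K']=1$. Either $|K|=3$ and $|[Y,K]|=4$, or $K$ is quasisimple with $K/Z(K)$ alternating or of Lie type in characteristic 2.*

**Theorem 4.4** (Bundy, Hebbinghaus, Stellmacher [BHS, 5.5]). *Let $X$ be minimal parabolic with $O_2(X)=1$ and $T\in\mathrm{Syl}_2(X)$. Let $Y$ be a faithful module which has an offender and satisfies $[C_Y(T),X]\ne1$. Then $X=(E_1\times\dots\times E_s)T$, where $T$ permutes the $E_i$ transitively, and:*

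(a) *$Y=C_Y(E_1\cdots E_s)\prod_i[Y,E_i]$, and $[Y,E_i,E_j]=1$ for $i\ne j$.*

(b) *$E_i\cong SL_2(q)$, or $E_i\cong S_N$ with $N=2^k+1\ge5$.*

(c) *$[Y,E_i]/C_{[Y,E_i]}(E_i)$ is a natural module for $E_i$.*

By (a), $[Y,E_i]=[Y,O^2(E_i)]$. In the case $S_N$ this is the natural module itself, which has trivial first cohomology since $N$ is odd.

**Notation 4.5.** In Theorem 4.4 put $L=O^2(X)$ and $\widetilde Y=[Y,L]/C_{[Y,L]}(L)$. Then $X$ is faithful on $\widetilde Y$, as $O_2(X)=1$.

In the case $SL_2(q)$ let $F_1,\dots,F_r$ be the groups $E_i$. In the case $S_N$ put $q=2$. Each transposition of $T\cap E_i$, together with the point fixed by $T\cap E_i$, then determines a subgroup $S_3$ of $E_i$; let $F_1,\dots,F_r$ be these subgroups. Put
$$V_j=[Y,F_j],\qquad A_j=T\cap F_j,\qquad R_j=[V_j,A_j].$$

Then $T$ is transitive on the $F_j$, and $L=\langle O^2(F_1)^T\rangle$. For $i\ne j$ we have $[V_i,A_j]=[R_i,F_j]=1$. Also $[C_T(V_j),F_j]=1$ and $C_T(R_j)=A_jC_T(V_j)$.

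**Lemma 4.6.** *Every offender $A\le T$ on $Y$ is the product of some of the $A_j$.*

*Proof.* Consider an $A$-orbit of length $k$ on the $s$ natural summands of $\widetilde Y$. Let $A_0$ be the group induced on one summand $W$ by its stabilizer in $A$. We have $|W:C_W(A_0)|\ge|A_0|$, with equality only if $A_0$ is induced by a product of groups $A_j$. This follows from Lemma 4.2 and, for $S_N$, from [BHS, 2.15].

On the product of the summands in the orbit, $A$ induces a group of order $k|A_0|$ whose fixed subgroup has index $|W|^{k-1}|W:C_W(A_0)|$. Since $A$ is an offender on $\widetilde Y$, every orbit has $k=1$, equality holds on every summand, and $A$ is the direct product of the groups it induces. ∎

## 5 Roots

In this section write $\mathcal A=\mathcal A(S)$, $J=J(S)$, $B=B(S)$ and $Z_J=\Omega(Z(J))$. We often use that a member of $\mathcal A$ contains every involution centralizing it.

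### 5.1 Natural subgroups

**Definition 5.1.** An elementary abelian subgroup $V$ of $J$ is **natural** if, for some $P\in\{J,B\}$, we have $V\trianglelefteq P=JC_P(V)$ and there is $H_V\le\mathrm{Aut}(C_P(V))$ with the following properties.

(i) $H_V$ is generated by the $H_V$-conjugates of the group induced by $J$.

(ii) $V=[V,H_V]$, the group $H_V$ induces some $SL_2(q)$ on $V$, and $V/C_V(H_V)$ is a natural module.

We then put $K_V=O^2(H_V)$, $R_V=[V,J]$ and $J_V=J(C_J(V))$.

Let $A\in\mathcal A$ with $[V,A]\ne1$. Lemma 4.2 gives
$$C_A(V)V\in\mathcal A\quad\text{and}\quad R_V=[V,A]=C_V(A)\le Z_J.\tag{$*$}$$
So $J_V$ is generated by the members of $\mathcal A$ containing $V$, and it is $H_V$-invariant. Note that $K_V$ does not centralize $R_V$.

**Remark 5.2.** *Let $R\le Z_J$. If $J$ normalizes $R^h$ for all $h\in H_V$, then $K_V$ centralizes $R$.*

*Proof.* By (i), $H_V$ normalizes $R$. By $(*)$, $\Omega(Z(J_V))\le C_A(V)V$ for all $A\in\mathcal A$. Hence $[\Omega(Z(J_V)),H_V]\le V$ and $[R,H_V]\le R\cap V$. This submodule is centralized by $J$, and so by $H_V$. Thus $[R,H_V,H_V]=1$. ∎

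**Lemma 5.3.** *Let $V$ and $X$ be natural.*

(a) *If $[V,X]\ne1$, then $R_V=R_X$, and each of $V,X$ induces on the other the same group as $J$. Moreover, every elementary abelian subgroup of $J$ centralizes $V$ or $X$.*

(b) *If $[V,X]=1\neq[X,J_V]$, then $K_V$ centralizes $R_X$.*

(c) *If $R_V\ne R_X$, then $[V,X]=1$, $J_V\neq J_X$, and $K_V$ centralizes $R_X$.*

(d) *If $R_V=R_X$, then $J_V=J_X$ if and only if $[V,X]=1$. For fixed $R_X$ there are at most two possibilities for $J_X$.*

*Proof.* (a) Take $X\le A\in\mathcal A$. By $(*)$, $R_X=[X,C_A(V)V]=[X,V]$. By symmetry $R_X=R_V=:R$. Since $C_V(X)=R=C_X(V)$, the two values of $q$ agree, and each group induces a group of order $q$ on the other.

Choose notation so that the group $P$ belonging to $V$ lies in the one belonging to $X$, and put $Q=C_P(V)$. Take $h\in H_V$ with $R^h\ne R$, and put $C=C_Q(X)\cap C_Q(X)^h$. Then $|Q:C|\le q^2$ and $C\cap V=C_V(H_V)$. So $P=XVC$ and $C\trianglelefteq P$.

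If $xvc$ is an involution, with $x\in X$, $v\in V$, $c\in C$, then $[v,x]\in C$. By Lemma 4.2(b), $x\in R$ or $v\in R$. Thus each involution centralizes $V$ or $X$. No group is the union of two proper subgroups, so (a) follows.

(b) By $(*)$, $X$ lies in a member of $\mathcal A(J_V)$. For each $A'\in\mathcal A(J_V)$ with $[X,A']\ne1$ we have $C_{A'}(X)X\in\mathcal A(J_V)$ and $[X,A']=[X,J_V]=R_X$. These properties pass to images of $X$ under $\mathrm{Aut}(J_V)$.

Let $h\in H_V$ and $a\in A\in\mathcal A$. Put $X_1=X^h$, $X_2=X_1^a$ and $A_0=C_A(V)V\in\mathcal A(J_V)$. By Remark 5.2 it suffices to show $[X_1,J_V]=[X_2,J_V]$.

If $[X_1,X_2]\ne1$, both groups equal $[X_1,X_2]$, as in (a). If $X_1\le A_0$, then $[X_1,a]\le V$, so $X_1V=X_2V$ and the claim holds.

In the remaining case put $A_1=C_{A_0}(X_1)=C_A(VX_1)V$. This group is normalized by $a$, so it also equals $C_{A_0}(X_2)$. Then $A_1X_1X_2$ is elementary abelian, whence $A_1X_1=A_1X_2$. Taking commutators with $A_0$ gives the claim.

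(c) By (a) and (b), it suffices to show that $[X,J_V]=1$ implies $R_X=R_V$. Take $A\in\mathcal A$ with $[X,A]\ne1$. Then $[V,A]\ne1$ and $X\le C_A(V)V$. By Lemma 4.2(b), $C_A(X)=C_A(V)$. So $C_A(V)X=C_A(V)V$ and $[X,A]=[V,A]$.

(d) If $[V,X]=1$, then (b) gives $[X,J_V]=1$, so $J_V\le J_X$. By symmetry $J_V=J_X$. The converse is clear, and the last statement follows from (a). ∎

### 5.2 Dihedral factors

**Definition 5.4.** A **dihedral factor** of a 2-group $P$ is a normal dihedral subgroup $D$ such that, for every non-central involution $v$ of $D$, the central involution $z$ of $D$ is not a square in $C_P(v)$.

**Lemma 5.5.** *Let $D$ be a dihedral factor of $P$, let $d\in D$ have order 4, and let $A\le P$ be elementary abelian. Then $C_A(D)=C_A(d)$, which has index at most 2 in $A$. If $A\in\mathcal A(P)$, then $C_A(D)X\in\mathcal A(P)$ for every fours group $X\le D$.*

*Proof.* Let $D_0$ be the cyclic subgroup of index 2, and let $a\in C_A(d)$. Then $[D_0,a]\le\langle z\rangle$. For $v\in D\setminus D_0$ write $v^a=vy$. As $a^2=1$, we have $y^a=y^{-1}$. So $y\in\langle d\rangle$, and hence $y\in\langle z\rangle$. If $y=z$, then $ad$ centralizes $v$ and has square $z$, which is excluded. Thus $a$ centralizes $D$. The rest follows by comparing orders. ∎

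Two dihedral factors with different centers intersect trivially, so they commute.

**Lemma 5.6.** *Let $V$ be natural and let $D$ be a dihedral factor of $J$. If $[V,D]\ne1$, then $R_V=Z(D)$. If $[V,D]=1$, then $K_V$ centralizes $Z(D)$ and $R_V\le C_J(D)'$.*

*Proof.* We have $[V,D]\le R_V\cap D\le Z(D)$. If this commutator is non-trivial, Lemma 4.2 gives $q=2$ and $R_V=Z(D)$.

Let $[V,D]=1$. By Lemma 5.5 and $(*)$, $D$ is a dihedral factor of $J_V$. Take $h,a,A_0$ as in the proof of Lemma 5.3(b), and put $D_1=D^h$, $D_2=D_1^a$. As there, $A_1=C_{A_0}(D_1)$ also centralizes $D_2$. If $Z(D_1)\ne Z(D_2)$, then fours groups $X_i\le D_i$ give an elementary abelian group $A_1X_1X_2$ of order at least $4|A_1|>|A_0|$. This is impossible, so Remark 5.2 applies to $Z(D)$.

Finally take $A\in\mathcal A$ with $[V,A]\ne1$ and a fours group $X\le D$. If $V$ centralizes $C_A(D)$, then $V\le C_A(D)X$ and $R_V=[V,A]\le D$. Then $R_V=Z(D)$ is centralized by $K_V$, a contradiction. Hence $R_V=[V,C_A(D)X]=[V,C_A(D)]\le C_J(D)'$. ∎

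**Definition 5.7.** The **roots** of $S$ are the groups $R_V$ with $V$ natural and the groups $Z(D)$ with $D$ a dihedral factor of $J$.

The roots lie in $Z_J$ and are permuted by $\mathrm{Aut}(B)$. We have proved:

**Corollary 5.8.** *If $V$ is natural, then $K_V$ centralizes every root other than $R_V$. If $D$ is a dihedral factor of $J$, then every root other than $Z(D)$ lies in $C_J(D)'$.*

### 5.3 Mobile subgroups

**Definition 5.9.** A subgroup $V$ of $S$ is **mobile with root $R$** in each of the following two cases.

(i) $V$ is natural with $q>2$, $R=R_V$, and $[V,V^t]\ne1$ for some $t\in N_S(R)$.

(ii) $V$ is a fours group, $V\cap\Phi(C_S(V))=1$, $R=\langle z\rangle\le V$ has order 2, and $N_S(C_S(V))=N_S(V)<C_S(z)$.

The next lemma shows that $R$ is indeed a root in case (ii). Dihedral normal closures of this kind also occur in Oliver's work [Ol] on 2-groups of small sectional rank.

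**Lemma 5.10.** *Let $V=\langle z,v\rangle$ be a mobile fours group with root $\langle z\rangle$. Put $P=C_S(z)$.*

(a) *$D=\langle V^P\rangle$ is a dihedral factor of $P$, and its non-central involutions are conjugate in $P$.*

(b) *$J=J(P)$, so $D$ is a dihedral factor of $J$.*

(c) *The centralizers of the mobile fours groups with root $\langle z\rangle$ fall into at most two $P$-classes.*

*Proof.* Put $Q=C_S(V)=C_P(v)$. We first show:

(1) *Let $z\in D_1\le P$, where $D_1$ is a $Q$-invariant fours group or dihedral group. Then $Q$ centralizes a fours group in $D_1$, or $D_1\langle v\rangle$ is dihedral of order $2|D_1|$.*

Since $z\notin\Phi(Q)$, the group $D_1\cap Q$ has no element of order 4. If it is a fours group, then $[D_1\cap Q,Q]\le\langle z\rangle\cap\Phi(Q)=1$. Otherwise $V$ is self-centralizing in $D_1\langle v\rangle$. This group is then dihedral or semidihedral, and it is generated by involutions. So (1) holds.

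(a) We show by induction that, for $N_S(V)\le P_1\le P$, the group $\langle V^{P_1}\rangle$ is a fours group or dihedral, and its involutions other than $z$ are conjugate in $P_1$. This is clear for $P_1=N_S(V)$.

Otherwise let $P_0\ge N_S(V)$ be maximal in $P_1$, and let $t\in P_1\setminus P_0$. Put $D_0=\langle V^{P_0}\rangle$ and $D_1=D_0^t$. If $Q$ centralized a fours group $V^{tx}\le D_1$, with $x\in P_0$, then $tx\in N_S(Q)\le P_0$. So by (1), $D_1\langle v\rangle$ is dihedral. Now $|v^{D_1}|=|D_1|/2=|v^{P_0}|$, which gives $\langle V^{P_1}\rangle=D_0D_1=D_1\langle v\rangle$. This completes the induction.

(b) By Lemma 5.5, $D\le J(P)$. Let $A\in\mathcal A(N_S(J(P)))$, and suppose $k=|A:A\cap P|>1$. As $a$ runs over a transversal, the $k$ groups $D^a$ are dihedral factors of $J(P)$ with distinct centers. So they commute.

Let $W$ be the product of the $V^a$, and let $A_1=C_{A\cap P}(D)$. Then $A_1$ centralizes each $D^a$. Hence $W\cap A_1$ lies in the product of the $\langle z^a\rangle$, properly because $z\notin A$. Thus
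$$|A_1W|\ge2^{k+1}|A_1|\ge 2^k|A|/k>|A|,$$
a contradiction. So $J(N_S(J(P)))=J(P)$, and (b) follows.

(c) Suppose $V_i=\langle z,v_i\rangle$, for $i=1,2,3$, have non-conjugate centralizers $Q_i$, with $|Q_1|\ge|Q_2|\ge|Q_3|$. Put $D_i=\langle V_i^P\rangle$. By (1), $D_j\langle v_i\rangle$ is dihedral of order $2|D_j|$ for $i<j$. After conjugating $v_2$ under $D_3$, we have $v_3^{v_1}=v_3^{v_2}$, so $v_1v_2\in Q_3$. But $v_1$ and $v_2$ do not commute in $D_2\langle v_1\rangle$. Hence $z\in\Phi(\langle v_1v_2\rangle)\le\Phi(Q_3)$, a contradiction. ∎

**Lemma 5.11.** *Let $V$ be mobile with root $R$. Then no member of $\mathcal A$, and no natural subgroup $X$ with $R_X=R$, is normal in $N_S(R)$.*

*Proof.* Let $A\le J$ be an elementary abelian normal subgroup of $N_S(R)$. In case (i) of Definition 5.9, $A$ centralizes $V$ or $V^t$ by Lemma 5.3(a), and hence both.

In case (ii), $[A,D]\le A\cap D\le R$. By Lemma 5.5, $C_D(A)$ has index at most 2 in $D$. Being normal in $N_S(R)$, it contains an element of order 4. So $A$ centralizes $D$.

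In both cases $A\notin\mathcal A$, because $A$ centralizes two non-commuting involutions. By Lemmas 5.3(d) and 5.6, $A$ is not natural with root $R$. ∎

## 6 Pushing up

We need the following result of Baumann [Ba] and Niles [Ni]; see also [St1] and, for this formulation, [He, Section 6].

**Theorem 6.1.** *Let $W\le\Omega(Z(O_2(H)))$ be normal in $H$, with $H/C_H(W)\cong SL_2(q)$ and $W/C_W(H)$ a natural module. Suppose that $C_H(W)/O_2(H)=\Phi(H/O_2(H))$, and that no non-trivial characteristic subgroup of a Sylow 2-subgroup is normal in $H$. Then $[O_2(H),O^2(H)]\le W$.*

For the rest of this section we assume the following.

**Hypothesis 6.2.** Let $S\in\mathrm{Syl}_2(G)$ and $Z=\Omega(Z(S))$, and let $\mathcal N$ be a proper subsystem of $\mathcal F_S(G)$. Call $X\le G$ **good** if $\mathcal F_{S\cap X}(X)\subseteq\mathcal N$, and **bad** otherwise. Assume that $C_G(Z)$ and $N_G(B(S))$ are good. Put
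$$\mathcal B=\{Q: Z\le Q\le S,\ N_G(Q)\text{ is bad}\}.$$

By Theorem 2.1(a), $\mathcal B\ne\emptyset$. Also $J(S)\notin\mathcal B$, by Lemma 2.3(a) applied to the centralizer of $\Omega(Z(J(S)))$ in $N_G(J(S))$.

### 6.1 The local structure

**Lemma 6.3.** *Let $Q\in\mathcal B$, $G_0=N_G(Q)$ and $T=N_S(Q)$. Suppose that $T\in\mathrm{Syl}_2(G_0)$, that $J(T)\not\le Q$, and that no normal subgroup of $T$ properly containing $Q$ lies in $\mathcal B$. Put $Y=\langle Z^{G_0}\rangle$ and $\overline{G_0}=G_0/C_{G_0}(Y)$.*

*Then $Q=C_T(Y)=O_2(G_0)$, and $\overline{G_0}$ has a normal subgroup $L=O^2(L)$ such that Theorem 4.4 applies to $L\overline T$ and $Y$. With Notation 4.5, $V=V_1$ and $R=R_1$, the following hold.*

(a) *If $T\le X\le G_0$ and $L\le\overline X$, then $X$ is bad.*

(b) *$\mathcal A(Q)\subseteq\mathcal A(T)$, and each $A_j$ is the image of a member of $\mathcal A(T)$.*

(c) *$G_0$ permutes the groups $[Y,E_i]$, the group $C_{\overline{G_0}}(\widetilde Y)$ has odd order, and $C_S([Y,L])=Q$.*

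(d) *There is $H\le G_0$ normalizing $V$, $C_T(V)$ and $V\Omega(Z(J(T)))$, with $B(T)\in\mathrm{Syl}_2(H)$ and $O_2(H)=C_{B(T)}(V)$. The group $H$ induces $F_1$ on $V$, and no proper subgroup containing $B(T)$ does so. The image of $K=O^2(H)$ is $O^2(F_1)$.*

*Proof.* The group $C_{G_0}(Y)T$ centralizes $Z$, so it is good. By Lemma 2.3(a), $C_T(Y)\in\mathcal B$, and so $C_T(Y)=Q$.

By Lemma 2.3(b), whether an overgroup $X$ of $T$ in $G_0$ is bad depends only on $\overline X$. If it is bad, so is some member of each conjugation family for $\overline X$. Moreover $O_2(\overline X)=1$ in that case, because the preimage of $O_2(\overline X)$ in $T$ lies in $\mathcal B$ by the Frattini argument. In particular $O_2(\overline{G_0})=1$ and $Q=O_2(G_0)$.

Since $J(T)\not\le Q$, Theorem 4.3 applies to $\overline{G_0}$; let $X^*$ be as there. By Lemma 2.3(a), $X^*\overline T$ is bad. By Lemma 2.3(c), $L\overline T$ is bad for the product $L$ of some $\overline T$-orbit of J-components. This gives (a), and also $O_2(L\overline T)=1$ and $[Z,L]\ne1$.

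If these J-components are quasisimple, $L\overline T$ is minimal parabolic by Lemma 3.1. If they have order 3, each best offender induces on $[Y,L]$ a group generated by transvections. So some element of $\overline T$ inverts one of them and centralizes the others. Then $\overline T$ is irreducible on $L$ and is maximal in $L\overline T$. In both cases Theorem 4.4 applies, and the groups $O^2(E_i)$ are the J-components in $L$.

By Lemma 4.6, $C_A(V_j)V_j\in\mathcal A(T)$ for all $A\in\mathcal A(T)$ and all $j$. Repeated replacement and the transitivity of $T$ give (b).

The J-components in $L$ are exactly those not centralizing $[Y,J(T)]=R_1\cdots R_r$. As $\overline{G_0}=X^*\overline{N_{G_0}(J(T))}$, it follows that $L$ is normal. Since $\overline T$ is faithful on $\widetilde Y$ and $T=N_S(Q)$, we get (c).

Part (d) is Baumann's argument. Put $Q_1=C_T(V)$, and let $H_1$ be the normalizer of $Q_1$ in the preimage of $F_1\overline{Q_1}$. Then $H_1$ induces $F_1$ on $V$, and $C_{H_1}(V)/Q_1$ has odd order. Also $B(T)\le C_T(R)=Q_1J(T)\le H_1$.

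Put $W=V\Omega(Z(J(T)))$. For $A\in\mathcal A(H_1)$ we have $C_A(V)V\in\mathcal A(T)$, so $W\le C_A(V)V$ and $[W,A]\le V$. Hence $J(H_1)$ normalizes $W$.

Choose $H\le J(H_1)B(T)$ minimal subject to containing $B(T)$ and inducing $F_1$ on $V$. Then $H$ is generated by two conjugates of $B(T)$. So $|W:C_W(H)|\le q^2$ and $W=VC_W(H)$. Thus $H\cap Q_1$ centralizes $W$ and lies in $B(T)$. This proves (d). ∎

We record three consequences. By (a), $\langle K,T\rangle$ is bad. By the minimality of $H$, we have $K\le\langle P^H\rangle$ whenever $P\le B(T)$ and $[V,P]\ne1$. By minimality again, $C_H(V)/O_2(H)=\Phi(H/O_2(H))$.

### 6.2 The two cases

For a natural subgroup $V$ of $S$ put $U_V=J\big(\bigcap_{s\in S}J_V^s\big)$. This is a non-trivial normal subgroup of $S$.

**Proposition 6.4.** *Suppose some member of $\mathcal B$ is normal in $S$. Then there are a natural subgroup $V\trianglelefteq N_S(R_V)$ and a subgroup $K$ of $G$ such that $\langle K,S\rangle$ is bad, $K$ normalizes $U_V$, and $K$ centralizes every root other than $R_V$.*

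*Proof.* Choose $Q\in\mathcal B$ maximal subject to being normal in $S$. As $J(Q)\in\mathcal B$, we have $J(S)\not\le Q$. So Lemma 6.3 applies with $T=S$. The action of $KJ(S)=\langle J(S)^K\rangle$ on $O_2(H)$ shows that $V$ is natural, with $R_V=R$. The $R_j$ are distinct, so $N_S(R)$ normalizes $V$. By Lemma 6.3(b),(c), $U_V=J(Q)$. Now apply Corollary 5.8. ∎

**Proposition 6.5.** *Suppose no member of $\mathcal B$ is normal in $S$. Then there is $Q$ as in Lemma 6.3 with $T<S$ and $E_i\cong SL_2(q)$, such that $V$ is mobile with root $R$. Moreover there is $K_0\le K$ with image $O^2(F_1)$ such that $[Q,K_0]=V$ and $K_0$ centralizes every root other than $R$.*

*Proof.* For $P\le S$ put $\sigma(P)=(m(P),|J(P)|)$ and $\tau(P)=(m(P),|J(P)|,|B(P)|)$. Order tuples lexicographically; then $\sigma$ and $\tau$ are monotone in $P$. Choose $Q\in\mathcal B$ with
$$\big(\tau(N_S(Q)),\ \sigma(Q),\ |N_S(Q)|,\ |Q|\big)$$
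maximal, and put $T=N_S(Q)<S$. If $\phi:T\to S$ lies in $\mathcal N$ and $Z\le Q\phi$, then $Q\phi$ is again such a maximal member of $\mathcal B$.

(1) *We may assume that $Q$ is centric and satisfies the hypothesis of Lemma 6.3. Moreover $N_S(J(Q))=T$.*

Conjugating in $C_G(Z)$, we may assume $C_S(Q)\in\mathrm{Syl}_2(C_G(Q))$. Lemma 2.3(a), applied to $QC_G(Q)$, gives $QC_S(Q)\in\mathcal B$. So $Q$ is centric by maximality.

Take a morphism $\phi:T\to S$ with $N_S(Q\phi)\in\mathrm{Syl}_2(N_G(Q\phi))$. If $\phi\notin\mathcal N$, then by Theorem 2.1(a) a member of $\mathcal B$ contains a conjugate of $T$, against maximality. So $\phi\in\mathcal N$, and maximality gives $T\in\mathrm{Syl}_2(N_G(Q))$.

Maximality also excludes larger normal subgroups of $T$ from $\mathcal B$. Since $J(Q)\in\mathcal B$, it gives $N_S(J(Q))=T$. As $T<S$, this implies $J(T)\not\le Q$, and (1) holds.

(2) *$E_i\cong SL_2(q)$.*

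Suppose $E_i\cong S_N$ with $N\ge5$. Let $X$ be the preimage of $L\overline T$, and take $P$ as in Theorem 2.1(b) for $\mathcal N\cap\mathcal F_T(X)$.

Assume that $\overline P$ contains transpositions. Let $P_1$ be the preimage in $P$ of the group they generate. Then $N_X(P)$ and $B(T)$ normalize $P_1$. So $P_1\in\mathcal B$ and $\tau(N_S(P_1))\ge\tau(T)$. By Lemma 6.3(b), $\sigma(P_1)>\sigma(Q)$, against maximality. Hence $\overline P$ contains no transposition.

The centralizer of $C_Y(P)$ in $N_X(P)$ is normal in $N_X(P)$ and centralizes $Z$, so it has odd order modulo $P$. Thus $P\in\mathrm{Syl}_2(C_X(C_Y(P)))$, and no transposition centralizes $C_Y(P)$. But a transposition of two points in one orbit of $N_{\overline P}(E_i)$ would do so. Therefore $N_{\overline P}(E_i)$ centralizes $E_i$ for all $i$.

Then $C_{E_1\cdots E_s}(\overline P)$ is a non-trivial product of copies of $S_N$, and it embeds as a normal subgroup in $N_{\overline X}(\overline P)/\overline P$. The latter group has one class of involutions, a contradiction. This proves (2).

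Put $\Gamma=N_S(B(T))$. We show next:

(3) *There is $t\in\Gamma$ with $[V,V^t]\ne1$.*

Let $N$ be the largest subgroup of $B(T)$ normalized by $H$ and $\Gamma$. Suppose $V\le N$. Then $Z\le\Omega(Z(J(T)))\le N$ by Lemma 6.3(d), and $N\in\mathcal B$ since $\langle K,T\rangle$ is bad. Maximality gives $\tau(\Gamma)=\tau(T)$, so $B(\Gamma)=B(T)$ and $\Gamma=S$. Then $N$ is normal in $S$, contrary to assumption.

So $V\cap N\le C_V(H)$. Theorem 6.1 applies to $H/N$ and gives $[O_2(H),K]\le VN$. If $\langle V^\Gamma\rangle\le O_2(H)$, then $H=KB(T)$ normalizes $\langle V^\Gamma\rangle N$, against the choice of $N$. This proves (3).

(4) *$R^t=R$, $[O_2(H),V^t]=R$ and $[C_T(V),K]=V$. In particular $K$ centralizes $\Phi(C_T(V))$.*

The groups $V$ and $V^t$ are normal in $B(T)$. By Lemma 4.2, each induces on the other the same group of order $q$ as $B(T)$ does. Hence $R=[V,V^t]=R^t$ and $O_2(H)=VC_{O_2(H)}(V^t)$. So $[O_2(H),V^t]=R$.

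Since $K\le\langle (V^t)^H\rangle$, we get $[O_2(H),K]=V$. As $H$ is generated by conjugates of $B(T)$, we have $[C_T(V),H]\le O_2(H)$. Now (4) follows from $K=O^2(K)$.

(5) *If $q>2$, then $J(T)=J(S)$.*

Put $T^*=N_S(J(T))$ and $\mathcal X=V^{T^*}$. For $X\in\mathcal X$ let $K_X$ be a corresponding conjugate of $K$. By (4), the members of $\mathcal X$ are natural subgroups of the 2-group $J(T)$, so Lemma 5.3 applies to them. Call the groups $J_X$ *classes*. Each class determines its root $R_X$. Each such root belongs to exactly two classes, which we call *opposite*.

The kernel $T_0$ of $T^*$ on the set of classes contains $J(T)$ and normalizes $J(Q)$. By (1) it lies in $T$, so it normalizes $V$ and $F_1$. As $T_0\trianglelefteq T^*$, it acts on every $X\in\mathcal X$ as a subgroup of $\Gamma L_2(q)$, and $K_X$ centralizes $\Phi(C_{T_0}(X))$.

Let $A\in\mathcal A(T^*)$ and $A_0=A\cap T_0$, and suppose $A_0<A$. Consider the roots of the classes moved by $A$. Choose $X_1,\dots,X_l\in\mathcal X$ whose roots represent the $A$-orbits on these, and let $k_j$ be the orbit lengths. Put $\epsilon_j=2$ if $N_A(R_{X_j})$ interchanges the two classes with root $R_{X_j}$, and $\epsilon_j=1$ otherwise. Put $f_j=|A_0:C_{A_0}(X_j)|$. Then $|A:A_0|\le\prod_j\epsilon_jk_j$, and $f_j\le q$ by Lemma 4.2(d).

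Suppose $\epsilon_j=2$. Write $X=X_j$, and let $X'=X^a$ have the opposite class, where $a\in A$. Assume $y\in A_0$ acts on $X$ as a non-trivial element of $SL_2(q)$. Then it does so on $X'$. Choose $x\in X$ and $x'\in X'$ such that $yx$ centralizes $X'$ and $yx'$ centralizes $X$. Then $[x,x']=(yx')^2\in\Phi(C_{T_0}(X))$, contrary to Lemma 4.2(b). Hence $f_j\le2$, and if $f_j=2$ then $A_0$ acts non-trivially on $R_X/C_X(K_X)$.

Call *factors* the groups $X_j^a$, where $a$ runs over a transversal of $N_A(R_{X_j})$ in $A$ containing 1, omitting $X_j$ itself when $\epsilon_j=1$. The factors have distinct roots, so their product $W$ is elementary abelian. It is centralized by $C_{A_0}(X_1\cdots X_l)$. Since $A\in\mathcal A(T^*)$,
$$|W:W\cap A|\le\prod_j\epsilon_jk_jf_j.\tag{$**$}$$

Write $w\in W$ as $\prod w_X$, with $w_X$ in the factor $X$. The classes not containing $w$ are those opposite to the factors $X$ with $w_X\notin R_X$. In particular the cosets $w_XR_X$ are determined by $w$. If $w\in A$, this set of classes is $A$-invariant. By the choice of the factors it is then empty, so $w_X\in R_X$ for all $X$.

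When all $w_X\in R_X$, the image of $w_X$ in $R_X/C_X(K_X)$ is determined by $w$, because $K_X$ centralizes the other roots. Again let $w\in A$. If $\epsilon_j=1$, then $w$ lies in the product of the roots other than $R_{X_j}$. Conjugating by $A$, we see that $w_X\in C_X(K_X)$ for all factors $X=X_j^a$. If $\epsilon_j=2$, the image of $w_{X_j}$ is fixed by $A_0$. Therefore
$$|W:W\cap A|\ge\prod_{\epsilon_j=1}q^{2k_j-2}\prod_{\epsilon_j=2}q^{k_j}f_j.$$
If $\epsilon_j=1$, then $k_j\ge2$ and $q^{2k_j-2}>k_jq$. Also $q^{k_j}>2k_j$. This contradicts $(**)$. So $J(T^*)=J(T)$, and (5) holds.

For $q>2$, the proposition now follows from (3)–(5) and Corollary 5.8, with $K_0=K$.

From now on let $q=2$. Take $a\in V^t\setminus R$ and $h\in K$ such that $aa^h$ acts on $V$ with order 3. Let $\alpha\in K$ be the odd part of $aa^h$, so that $a$ inverts $\alpha$. Put $K_0=\langle\alpha\rangle$ and $Q^*=C_S(V)$.

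(6) *Some $\alpha^*\in N_G(Q^*)$ of odd order acts on $Q$ as $\alpha$ does and satisfies $[Q^*,\alpha^*]=V$.*

Suppose $\beta$ has these properties for a group $P$ in place of $Q^*$, where $Q\le P<Q^*$. We may start with $P=Q$ and $\beta=\alpha$. Let $x\in P_1=N_{Q^*}(P)$ and $g=[x,\beta]$.

Then $g$ centralizes $V$ and $P/V$, so it induces a 2-element on $P$. It also lies in $G_0$ and centralizes $\widetilde Y$. By Lemma 6.3(c) its 2-part lies in $Q$. So $g\in PC_G(P)$, and $\beta$ normalizes $P_1C_G(P)$.

Since $P$ is centric, some element $\beta_1\in\beta C_G(P)$ of odd order normalizes $P_1$. We have $[P_1,\beta_1]\le P$, and hence $[P_1,\beta_1]=V$. Now (6) follows by induction.

(7) *$N_S(Q^*)=N_S(V)$.*

Let $x\in N_S(Q^*)$, and suppose $V^x\ne V$. We have $V^x\le Z(Q^*)\le Z(Q)$. So $\beta=(\alpha^*)^x$ normalizes $Q$ and permutes the $V_j$. It also normalizes $Z(Q^*)$, which by Lemma 6.3(b) contains no $V_j$ with $j\neq1$. Hence $[V,\beta]\le V\cap V^x$, and $\beta$ centralizes $V$.

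The same argument for $x^{-1}$ shows that $\alpha$ centralizes $V^x$. Now $V^x\le\Omega(Z(Q))\le O_2(H)$, and $a$ normalizes $C_G(\alpha)$. By (4), $[V^x,a]\le C_V(\alpha)=1$. So $a\in C_S(V^x)=Q^*$, a contradiction. This proves (7).

By (6), $\alpha^*$ centralizes $\Phi(Q^*)$, so $V\cap\Phi(Q^*)=1$. With (3), (4) and (7), this shows that $V$ is mobile with root $R$.

By Lemma 5.10, all $V_j$ lie in $J(S)$. So every root lies in $C_S([Y,L])=Q$. By Corollary 5.8, the roots other than $R$ lie in $\Phi(Q^*)$. Hence they are centralized by $\alpha$. ∎

## 7 Simple groups

In this section we show that, in the case of Proposition 6.5 which matters, a simple group has $r=1$.

**Lemma 7.1.** *Let $G$ be an alternating or sporadic simple group, the Tits group, or a simple exceptional group of Lie type in odd characteristic. Let $S\in\mathrm{Syl}_2(G)$. If $G$ has a class of involutions whose size is congruent to 2 modulo 4, then some member of $\mathcal A(S)$ is normal in $S$.*

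*Proof.* The group $A_N$ has 2-rank $2\lfloor N/4\rfloor$ [GLS, 5.2.10], and $S$ has a normal product of $\lfloor N/4\rfloor$ regular fours groups.

By [Atl], the only sporadic groups with such a class are $M_{24}$, $He$, $Co_2$ and $Fi_{22}$, and the Tits group has none. These four groups have 2-ranks $6,6,10,10$ [GLS, Table 5.6.1]. They have subgroups of odd index of shapes $2^6{:}3.S_6$, $2^6{:}3.S_6$, $2^{10}{:}M_{22}{:}2$ and $2^{10}{:}M_{22}$.

For the exceptional groups we use [GLS, Table 4.5.1]. The groups $G_2$, ${}^2G_2$ and ${}^3D_4$ have one class of involutions. In the other types, the classes of even size have centralizers of type $A_1C_3$ in $F_4$, $A_1A_5^\pm$ in $E_6^\pm$, $E_6^\pm T_1.2$ and $A_7^\pm.2$ in $E_7$, and $A_1E_7$ in $E_8$. Each of these has index divisible by 4. ∎

**Lemma 7.2.** *Let $G$ be a simple classical group in odd characteristic. Let $\alpha\in G$ have odd order and act irreducibly on an elementary abelian 2-subgroup $E$ with $|E|\ge4$. Let $P\in\mathrm{Syl}_2(C_G(E))$ be $\alpha$-invariant. If $W=[P,\alpha]$ is elementary abelian and $C_W(P)=E$, then $W=E$.*

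*Proof.* Write $G=I'Z_I/Z_I$. Here $I$ is the general linear group or the full isometry group of the natural module $X$, and $Z_I$ is its group of scalars. Lift $\alpha$ to an element of odd order. Let $\hat E\le\hat P$ be the Sylow 2-subgroups of the preimages of $E$ and $P$, and put $\hat W=[\hat P,\alpha]$. Every non-trivial normal subgroup of $P\langle\alpha\rangle$ inside $W$ contains $E$.

Suppose $\hat E$ is non-abelian. Then the commutator form on $E$ is non-degenerate, so $\hat P=\hat EC_{\hat P}(\hat E)$. Hence $P=E\times C$ with $C$ invariant under $\alpha$. The normal subgroup $[C,\alpha]$ does not contain $E$, so it is trivial and $W=E$.

Now let $\hat E$ be abelian, and put $E_0=[\hat E,\alpha]\cong E$. Let $X_\chi$ be the weight spaces of $E_0$, so that $C_I(E_0)=\prod_\chi I(X_\chi)$. The orbits of $\alpha$ on the non-trivial characters have length at least 3. Embed $\hat P$ in a Sylow 2-subgroup of the preimage of $C_{I/Z_I}(E)$. That subgroup meets $C_I(E_0)$ in a product of Sylow subgroups $P_\chi$ of the $I(X_\chi)$.

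Let $\chi\ne1$ and $x\in P_\chi$. Some $I$-conjugate $y$ of $x$ lies in $P_{\chi\alpha}$, and $xy^{-1}\in\hat P$. So $P_\chi$ is the projection of $C_{\hat P}(E_0)$, and $\alpha$ permutes the groups $P_\chi$ with $\chi\neq 1$. It follows that $[\prod_{\chi\ne1}P_\chi,\alpha]$ lies in $\hat P$, and hence in $\hat W$.

Thus $u=[x,\alpha]$ has scalar square. As $u$ is trivial on $X_{\chi\alpha^2}$, we get $x^2=1$. So $P_\chi$ is abelian for $\chi\ne1$.

The group $\hat P$ permutes the weights by translations. The group of translations is $\alpha$-invariant, so it is trivial or the whole character group.

Suppose it is trivial. Then $[\hat W,\hat P]$ acts trivially on $[X,E_0]$, where no element $1\neq e\in E_0$ acts as a scalar. So $[W,P]$ does not contain $E$. Hence $[W,P]=1$ and $W=E$.

Otherwise $\hat W$ induces all translations, and all $X_\chi$ are non-zero. Take $x\ne1$, and take $w\in\hat W$ moving $\{\chi,\chi\alpha\}$ to a disjoint pair. As $W$ is abelian, $u^w$ is a scalar multiple of $u$. This forces $x=-1$ and $|E|=4$.

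So $|P_\chi|=2$, the four weight spaces have dimension 1, and $\hat P\le I'\langle-1\rangle\le SL(X)$. Hence $|P|\le16\le|W|$. Then $P=W$ is abelian and $E=C_W(P)=W$, contradicting $|E|=4$. ∎

**Proposition 7.3.** *In the situation of Proposition 6.5, suppose that $G$ is simple, that $S$ is transitive on its roots, and that the product of the roots is direct. Then $r=1$.*

*Proof.* Suppose $r\ge2$. Since $Q=O_2(N_G(Q))$ and $T<S$, the Borel–Tits theorem shows that $G$ is not of Lie type in characteristic 2. Here $Sp_4(2)'$, $G_2(2)'$ and the Tits group are counted with the other families.

A maximal subgroup $S_0\ge N_S(R)$ of $S$ has two orbits on the roots. Let $u$ be an involution centralized by $S_0$ in the product of the roots in one orbit. Suppose $u^g\in Z(S)$. By Sylow's theorem we may choose $g$ to normalize $B(S)$, so $u^g$ lies in the product of half of the roots. This is impossible, since $S$ permutes the direct factors transitively.

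Hence $|u^G|\equiv2\pmod4$. By Lemmas 5.11 and 7.1, $G$ is classical in odd characteristic. We construct a counterexample to Lemma 7.2.

The group $A_1\cdots A_r$ acts regularly on the tuples $(A_1',\dots,A_r')$ with $A_j\ne A_j'\in\mathrm{Syl}_2(F_j)$. So the stabilizer $\overline{P_0}$ in $\overline T$ of one tuple is transitive on the $F_j$. The group $N_{\overline{P_0}}(F_1)$ fixes two 1-spaces of $V/C_V(F_1)$. In a suitable basis it therefore acts by field automorphisms, say with fixed field $GF(q_0)$.

Take an element of order $q_0+1$ in the corresponding $SL_2(q_0)\le F_1$. Let $\overline\alpha\in L$ be the product of its $r$ conjugates under $\overline{P_0}$. Then $\overline\alpha$ is fixed point free on $\widetilde Y$, and it is irreducible on $\widetilde E=C_{\widetilde Y}(\overline{P_0})\cong GF(q_0)^2$.

The projection of $\widetilde E$ to each summand of $\widetilde Y$ contains a basis. So $C_L(\widetilde E)=1$, and $\overline\alpha$ commutes with $C_{\overline{G_0}}(\widetilde E)$. Let $P$ be a Sylow 2-subgroup of $C_{G_0}(\widetilde E)$ with $\overline{P_0}\le\overline P$. By Lemma 4.6, the members of $\mathcal A(P)$ act linearly on each summand, hence trivially. So $J(P)=J(Q)$.

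By Proposition 6.5, the normal subgroup $C_{G_0}(Q/[Y,L])$ covers $L$. By coprime action it contains a preimage $\alpha$ of $\overline\alpha$ of odd order with $[P,\alpha]\le Q$. Then $W=[P,\alpha]=[Y,L,\alpha]$ maps isomorphically onto $\widetilde Y$, and $E=C_W(P)$ maps onto $\widetilde E$. As $r\ge2$, we have $W\ne E$. Moreover $C_P(W)=Q=W\times C_Q(\alpha)$, and both factors are normal in $P$.

Let $x\in N_G(P)\cap C_G(E)$. Then $W^x\trianglelefteq P$ and $C_{W^x}(P)=E$, so $W^x\cap C_Q(\alpha)=1$. Hence $W^x$ centralizes $C_Q(\alpha)$. It also centralizes $W$, as both lie in $Z(J(P))$. So $Q\le C_P(W^x)=Q^x$, and $x\in G_0$.

It follows that $P\in\mathrm{Syl}_2(C_G(E))$. This contradicts Lemma 7.2. ∎

## 8 The three subgroups

Put $Z=\Omega(Z(S))$ and $B=B(S)$. We define $(T_1,T_2,T_3)$ by the first of the following cases that applies.

(I) *$S$ has no roots.* Take $(Z,B,B)$.

(II) *$S$ has more than one orbit on the roots.* Choose two orbits, and let $Z_i$ be the intersection of $Z$ with the product of the roots in the $i$-th one. Take $(Z_1,B,Z_2)$.

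(III) *The product of the roots is not direct.* Take $(Z,B,T_3)$ with $T_3=\bigcap_R\prod_{R'\ne R}R'$, where $R$ and $R'$ run over the roots.

(IV) *Some natural subgroup $V$ is normal in $N_S(R_V)$.* By Lemma 5.3(d) there is a natural subgroup $X$ with $R_X=R_V$, possibly $X=V$, such that $J_V$ and $J_X$ are the only groups of this form for the root $R_V$. Take $(Z,U_V,U_X)$.

(V) *$S$ has more than one root.* Let $S_0$ be a maximal subgroup of $S$ containing the normalizer of a root. Take $(Z,B,T_3)$, where $T_3$ is the product of the roots in one of the two $S_0$-orbits.

(VI) *$S$ has exactly one root $R$.* If there is no mobile subgroup, take $(Z,B,B)$. If there is a mobile subgroup $V$ and $|R|>2$, take $(Z,B,J_V)$. Otherwise take $(R,T_2,T_3)$, where $T_2$ and $T_3$ represent the one or two classes in Lemma 5.10(c).

All these subgroups are non-trivial, and $T_1\le Z$.

**Lemma 8.1.** *If $S\in\mathrm{Syl}_2(G)$, then $N_G(B)$ normalizes one of the $T_i$.*

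*Proof.* As $N_G(B)$ permutes the roots, this is clear except in case (IV). There $S$ is transitive on the roots, so $N_S(R_V)$ is a Sylow 2-subgroup of the stabilizer of $R_V$ in $N_G(B)$. That stabilizer permutes $\{J_V,J_X\}$, and its Sylow subgroup fixes $J_V$. So it fixes $J_V$. Hence the $N_G(B)$-orbit of $J_V$ is an $S$-orbit, and $N_G(B)$ normalizes $U_V$. ∎

*The proofs of Theorems 1 and 2.* Put $M=\langle N_G(T_1),N_G(T_2),N_G(T_3)\rangle$. For Theorem 1, let $\mathcal N$ be the subsystem generated by the categories $\mathcal F_{N_S(T_i)}(N_G(T_i))$. For Theorem 2, let $\mathcal N=\mathcal F_S(M)$. Suppose $\mathcal N\ne\mathcal F_S(G)$.

Every subgroup of $G$ which normalizes an $S$-conjugate of some $T_i$ is good. So Hypothesis 6.2 holds, by Lemma 8.1.

Proposition 6.4 or 6.5 now gives a root $R$ and a bad subgroup $\langle K_0,T\rangle$, where $T\le S$ and $K_0$ centralizes all other roots. (In Proposition 6.4 we put $K_0=K$ and $T=S$.) So (I) does not occur. In cases (II) and (III), $K_0$ centralizes one of the normal subgroups $T_1,T_3$ of $S$, which is a contradiction.

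In the remaining cases $S$ is transitive on the roots, and their product is direct.

Suppose Proposition 6.4 applies. Then we are in case (IV), and the group $U_V$ of that proposition is $T_2$ or $T_3$. It is normalized by $\langle K,S\rangle$, a contradiction.

So Proposition 6.5 applies. By Lemma 5.11 we are not in case (IV).

In case (VI) we have $r=1$, since the roots $R_j$ are distinct. So $Q=C_S(V)$. If $|R|=2$, then $Q$ is $S$-conjugate to $T_2$ or $T_3$. If $|R|>2$, then $J(Q)=J_V$ is $S$-conjugate to $T_3$, by Lemma 5.3(d). Either way $N_G(Q)$ is good, a contradiction.

This leaves case (V). Here $K_0$ centralizes an $S$-conjugate $T_3^s$ of $T_3$. So $\langle K_0,T\rangle\le M$, which is a contradiction in the setting of Theorem 2.

In the setting of Theorem 1, Proposition 7.3 gives $r=1$. Hence $T\le N_S(R)\le S_0$, and $\langle K_0,T\rangle$ normalizes $T_3^s$. This is the final contradiction. ∎

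*The proof of Theorem 3.* Let $T_1,\dots,T_n$ now be the given subgroups. We use the following observation.

(1) *Let $Q\le S$ with $N_G(Q)/Q\cong S_3$ and $C_G(Q)\le Q$. Then some $T_i$ is a normal subgroup of a $G$-conjugate of $Q$ in $S$, and $N_G(T_i)\not\le S$.*

Each conjugate $Q'\le S$ of $Q$ has index 2 in $N_S(Q')$. So the morphisms between such conjugates which extend to a larger subgroup of $S$ are closed under composition. An automorphism of $Q$ of order 3 does not extend. Hence some $c_g:Q'\to S$, with $g\in N_G(T_i)$ and $Q'\le N_S(T_i)$, does not extend. Then $T_i\le Q'$ and $g\notin S$, which proves (1).

A Sylow 2-subgroup $D$ of $L_2(17)$ is dihedral of order 16 and is the centralizer of its central involution. There are two classes of fours groups, and each has normalizer $S_4$.

(a) By (1), each of the two classes has a member in $D$ containing some $T_i\ne Z(D)$. A non-central involution lies in only one fours group of $D$, so these two subgroups $T_i$ are distinct. Neither is normalized by an element of $D$ of order 8. A third subgroup is therefore needed to conjugate such an element to its inverse.

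(b) Let $P$ be the top group, so that $S=(\prod_{x\in P}D_x)P$. Fix a fours group $V\le D$. For a maximal subgroup $P_0$ of $P$ put
$$Q=\Big(\prod_{x\in P_0}V_x\times\prod_{x\notin P_0}D_x\Big)P_0.$$
Then $N_G(Q)/Q$ is the diagonal $S_3$, and $C_G(Q)\le Q$. So (1) assigns a subgroup $T_i$ to $P_0$. Every conjugate of $Q$ in $S$ has image $P_0$ in $P$. It meets the $D_x$ in fours groups for $x$ in one coset of $P_0$, and it contains the other $D_x$.

Suppose the same $T_i$ is assigned to two maximal subgroups of $P$. Then $N_S(T_i)$ covers $P$ and contains some $D_x$, so $T_i\trianglelefteq S$. The core in $S$ of any conjugate of $Q$ in $S$ is $\prod_xZ(D_x)$. So $T_i$ lies in this product and projects onto each factor. Hence $N_G(T_i)=S$, contrary to (1). Thus $n\ge2^k-1$. ∎
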